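# A short proof of the Caroccia–Ciani bounds for contact sets of Cheeger sets, and their sharpness in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caroccia and Ciani proved that a Cheeger set of a $C^{1,\alpha}$ domain in $\mathbb R^d$ touches the boundary in a set of positive $\mathcal H^{d-2+\alpha}$ measure, and of infinite $\mathcal H^{d-2}$ measure if the domain is $C^1$. We prove these bounds by testing the first variation with one explicit vector field, without any regularity theory. We also give a short proof of the regularity assertion in their theorem. Finally, an elementary construction shows that the bounds are sharp in every dimension, as they conjectured.

## 1. Introduction

Let $d\ge2$, and let $\Omega\subset\mathbb R^d$ be a nonempty bounded open set whose boundary is at least Lipschitz. Its Cheeger constant is
$$h=\inf\{P(F)/|F| : F\subset\Omega,\ |F|>0\}>0,$$
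where $P$ is the perimeter. Minimizers exist and are called *Cheeger sets*. For a Cheeger set $E$ we put
$$\partial E=\{x: 0<|E\cap B_r(x)|<|B_r(x)|\ \text{ for all } r>0\},\qquad \Gamma=\partial E\cap\partial\Omega .$$
This $\partial E$ is the topological boundary of a suitable representative of $E$ [Ma, Prop. 12.19], and it lies in the boundary of every representative. We write $C^{1,0}=C^1$.

**Theorem 1** (Caroccia–Ciani [CC, Theorem 3.1]). *Let $\partial\Omega$ be of class $C^{1,\alpha}$ with $\alpha\in[0,1]$, and let $E$ be a Cheeger set of $\Omega$.*

(i) *$\mathcal H^{d-2+\alpha}(\Gamma)>0$. In particular, $d-2+\alpha\le\dim_{\mathcal H}\Gamma\le d-1$.*

(ii) *If $\alpha=0$, then $\mathcal H^{d-2}(\Gamma)=\infty$.*

(iii) *$\partial E$ is of class $C^{1,\alpha}$ near every point of $\Gamma$.*

**Theorem 2.** *Let $d\ge2$.*

(a) *For every $\alpha\in(0,1]$ there is a bounded $C^{1,\alpha}$ domain in $\mathbb R^d$ all of whose Cheeger sets satisfy $0<\mathcal H^{d-2+\alpha}(\Gamma)<\infty$.*

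(b) *There is a bounded Lipschitz domain in $\mathbb R^d$ all of whose Cheeger sets satisfy $\mathcal H^{d-2}(\Gamma)<\infty$.*

### Previous work

The proof in [CC] first establishes (iii), by a Campanato iteration for $0<\alpha<1$ and by citation for $\alpha=0,1$. Assuming that $\Gamma$ is small, it extends the constant mean curvature equation across $\Gamma$ by a removability theorem in the style of Pokrovskii and Ponce. A second argument removes the interior singular set, which has dimension at most $d-8$. The Alexandrov theorem of Delgadino and Maggi [DM] then gives a contradiction.

Caroccia and Saracco [CS] adapted the same strategy to related planar problems. Ftouhi [F] obtained quantitative estimates for convex domains. I know of no other proof of Theorem 1.

For $d=2$, examples as in Theorem 2 are given in [CC, Theorem 3.2], using the planar structure theory of [LNS]. Sharpness for $d\ge3$ is Conjecture 1.1 of [CC]. To my knowledge it has remained open.

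### What is new

* **The bounds (i) and (ii)** are proved directly in §2. The proof uses only the first variation formula and the comparison of $E$ with $E$ minus a ball. It needs no interior or boundary regularity, no removability theorem and no Alexandrov theorem. In particular, it does not use (iii).
* **The examples** in §4 are explicit sublevel sets, and their Cheeger sets never have to be identified. The construction works in every dimension, so it proves the conjecture.

In §3 we prove (iii) for all $\alpha\in(0,1]$ at once, by the Harnack method for obstacle problems of Caffarelli and Kinderlehrer [CK]. Like [CC], we start there from the classical $C^1$ regularity theorem, which is the case $\alpha=0$ of (iii). That theorem is used nowhere else. In §5 we recover the corollary of [CC] on convex domains.

## 2. The lower bounds

We write $C_d,c_d$ for positive constants depending only on $d$. A Cheeger set satisfies
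$$P(F)-h|F|\ \ge\ 0=P(E)-h|E|\qquad\text{for all }F\subset\Omega. \tag{1}$$

Let $\nu$ be the outer unit normal on the reduced boundary $\partial^*E$. Write $v^\top=v-(v\cdot\nu)\nu$ and $\operatorname{div}^\top X=\operatorname{div}X-\nu\cdot(DX)\nu$. For a vector field $X$ that is smooth near $\overline\Omega$, put $E_t=(\mathrm{id}+tX)(E)$. The first variation formula, valid for every bounded set of finite perimeter [Ma, Thm. 17.5 and Prop. 17.8], reads
$$L(X):=\frac{d}{dt}\Big|_{t=0}\big(P(E_t)-h|E_t|\big)=\int_{\partial^*E}\big(\operatorname{div}^\top X-h\,X\cdot\nu\big)\,d\mathcal H^{d-1}.$$
Call $X$ *admissible* if $E_t\subset\Omega$, up to a null set, for all small $t>0$. By (1), admissible fields satisfy $L(X)\ge0$.

For the rest of this section $\partial\Omega$ is $C^1$, with outer unit normal $N$. We need four elementary facts.

**Dilation.** For the position field $x$, scaling gives
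$$L(x)=(d-1)P(E)-dh|E|=-P(E). \tag{2}$$

**Inward fields.** We have
$$X\cdot N<0\ \text{ on }\Gamma\quad\Longrightarrow\quad L(X)\ge0. \tag{3}$$
To see this, let $S\subset\overline\Omega$ be the compact support of the measure $\mathbf 1_E\,dx$. Every ball centred on $\partial\Omega$ meets the complement of $\Omega$ in positive measure, so $S\cap\partial\Omega=\Gamma$. Each point of $S$ has a neighbourhood $V$ such that $\mathrm{id}+tX$ maps $V\cap\Omega$ into $\Omega$ for all small $t>0$. This is clear at points of $\Omega$. Near a point of $\Gamma$ it holds because a $C^1$ defining function of $\Omega$ decreases along the segments $t\mapsto x+tX(x)$. Finitely many such $V$ cover $S$, so $X$ is admissible.

**Area bound.** For a ball $B$, (1) gives
$$P(E)-h|B|\le h|E\setminus B|\le P(E\setminus B)\le P(E)-P(E;B)+P(B).$$
Hence
$$P(E;B_{2r}(z))\le C_d\,r^{d-1}\qquad\text{for all } z \text{ and all } r\le1/h. \tag{4}$$

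**Flatness of $\partial\Omega$.** Write $\Omega$ locally as a subgraph over its tangent planes. By compactness there are $0<r_0\le\min\{1,1/h\}$ and a positive nondecreasing function $\omega$, with $\omega(0^+)=0$, such that the following holds. If $z\in\partial\Omega$, $r\le r_0$, $e=N(z)$ and $\delta=r\omega(r)$, then
$$\begin{aligned}
&e\cdot(x-z)\le\delta &&\text{for }x\in\overline\Omega\cap B_{2r}(z),\\
&e\cdot(x-z)\ge-\delta\ \text{ and }\ e\cdot N(x)\ge\tfrac12 &&\text{for }x\in\partial\Omega\cap B_{2r}(z).
\end{aligned}\tag{5}$$
If $\partial\Omega$ is $C^{1,\alpha}$ with $\alpha>0$, we can take $\omega(r)=Kr^\alpha$.

By (2), dilating $E$ lowers $P-h|\cdot|$. The next lemma bounds the cost of pushing the dilated set back into $\Omega$ within one small ball. Its test function $\varphi^2/w$ is the one in Moser's logarithmic estimate [Mo].

**Lemma 3.** *For $z\in\partial\Omega$ and $r\le r_0$ there is a field $Y$, smooth near $\overline\Omega$, such that*
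$$Y\cdot N\ge0\ \text{ on }\partial\Omega,\qquad Y\cdot N\ge\tfrac16\ \text{ on }\partial\Omega\cap B_r(z),\qquad L(Y)\ge-C_d\,r^{d-2}\big(\omega(r)+hr\big).$$

*Proof.* Take $\varphi\in C_c^\infty(B_{2r}(z))$ with $0\le\varphi\le1$, $\varphi=1$ on $B_r(z)$ and $|\nabla\varphi|\le2/r$. With $e$ and $\delta$ as in (5), set
$$w(x)=2-\frac{e\cdot(x-z)}{\delta},\qquad Y=\frac{\varphi^2}{w}\,e,$$
where $Y=0$ off the support of $\varphi$. By (5), $w\ge1$ on $\overline\Omega\cap B_{2r}(z)$. So $Y$ is smooth near $\overline\Omega$, and $|Y|\le1$ on $\overline\Omega$. On $\partial\Omega\cap B_{2r}(z)$ we have $w\le3$ and $e\cdot N\ge\frac12$, which gives the first two claims.

Since $\nabla w=-e/\delta$, completing the square gives, on $\partial^*E\cap B_{2r}(z)$,
$$\operatorname{div}^\top Y=\frac{2\varphi}{w}\,e^\top\!\cdot\nabla\varphi+\frac{\varphi^2}{\delta w^2}|e^\top|^2=\frac1\delta\Big|\frac{\varphi}{w}e^\top+\delta\nabla\varphi\Big|^2-\delta|\nabla\varphi|^2\ \ge\ -\frac{4\omega(r)}{r}.$$
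Thus $L(Y)\ge-(4\omega(r)/r+h)\,P(E;B_{2r}(z))$, and (4) finishes the proof. ∎

**Proof of Theorem 1(i) and (ii).** Assume $0\in\Omega$ and let $D=\operatorname{diam}\Omega$, so that $|x|<D$ on $\overline\Omega$. Cover $\Gamma$ by finitely many balls $B_{r_i}(z_i)$ with $z_i\in\Gamma$ and $r_i\le r_0$. Let $Y_i$ be the fields given by Lemma 3, and set
$$X=x-6D\sum_iY_i .$$
On $\Gamma$ we have $X\cdot N\le|x|-D<0$. By (3) and (2),
$$0\le L(X)=-P(E)-6D\sum_iL(Y_i).$$
By Lemma 3, every such cover therefore satisfies
$$\sum_i r_i^{d-2}\big(\omega(r_i)+hr_i\big)\ \ge\ c_d\,\frac{P(E)}{D}>0. \tag{6}$$

Let $s=d-2+\alpha$ and suppose that $\mathcal H^s(\Gamma)<M<\infty$. Since $\Gamma$ is compact, for each $\varepsilon\in(0,r_0]$ there is a cover as above with $r_i\le\varepsilon$ and $\sum r_i^s\le C_sM$, where $C_s$ depends only on $s$.

If $\alpha>0$, the left side of (6) is at most $(K+h)C_sM$. So $M$ cannot be arbitrarily small, and $\mathcal H^s(\Gamma)>0$.

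If $\alpha=0$, the left side is at most $(\omega(\varepsilon)+h\varepsilon)C_sM$, which tends to $0$ with $\varepsilon$. So no such $M$ exists, and $\mathcal H^{d-2}(\Gamma)=\infty$.

The bound $\dim_{\mathcal H}\Gamma\le d-1$ holds because $\Gamma\subset\partial\Omega$. ∎

## 3. Regularity near the contact set

Let $n=d-1$ and $A(\xi)=\xi/\sqrt{1+|\xi|^2}$ for $\xi\in\mathbb R^n$. The matrix $DA(\xi)$ is uniformly elliptic for $|\xi|\le1$. We use three classical results.

**(R1) $C^1$ regularity** (Miranda [Mi]; with a volume constraint, Gonzalez–Massari–Tamanini [GMT]; see also [SZ, §3]). Suppose that $\partial\Omega$ is $C^1$ and that $E$ minimizes perimeter among subsets of $\Omega$ of the same volume, as every Cheeger set does. Then $\partial E$ is a $C^1$ hypersurface near each point of $\partial E\cap\partial\Omega$.

**(R2) Weak Harnack inequality and local maximum principle** [GT, Thms. 8.18 and 8.17]. Let $a$ be a bounded, measurable, uniformly elliptic matrix field on $B_{4r}\subset\mathbb R^n$. There are $p>1$ and $C$, depending only on $n$ and the ellipticity bounds, such that for nonnegative $w,v\in H^1(B_{4r})$,
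$$\begin{aligned}
\operatorname{div}(a\nabla w)\le h\quad&\Longrightarrow\quad r^{-n/p}\|w\|_{L^p(B_{2r})}\le C\big(\inf\nolimits_{B_r}w+hr^2\big),\\
\operatorname{div}(a\nabla v)\ge0\quad&\Longrightarrow\quad \sup\nolimits_{B_r}v\le C\,r^{-n/p}\|v\|_{L^p(B_{2r})}.
\end{aligned}$$
The case $n=1$ follows by adding dummy variables.

**(R3) Interior estimates.** Let $u\in C^1(B_\rho(y))$ be a weak solution of $-\operatorname{div}A(\nabla u)=h$ with $|\nabla u|\le1$. Then $u$ is smooth, and for every affine function $\ell$,
$$\rho\,|\nabla(u-\ell)(y)|+\rho^2|D^2u(y)|\le C_d\Big(\sup_{B_\rho(y)}|u-\ell|+h\rho^2\Big).$$
This is the Schauder estimate [GT, Thm. 6.2] for the equation $\sum\partial_jA_i(\nabla u)\,\partial_{ij}(u-\ell)=-h$. Its coefficients have a scale-invariant Hölder bound in $B_{\rho/2}(y)$, by the De Giorgi–Nash theorem [GT, Thm. 8.22] applied to difference quotients of $u$.

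**Proof of Theorem 1(iii).** The case $\alpha=0$ is (R1), so let $0<\alpha\le1$. Place a given contact point at the origin, with $N(0)=e_d$. By (R1), $\partial E$ is $C^1$ near $0$, and it is tangent to $\partial\Omega$ there because $E\subset\Omega$. Thus near the origin $E$ and $\Omega$ are the subgraphs of functions $u\le\psi$ on a ball $B_R\subset\mathbb R^n$ with $R\le1$. Here $u\in C^1$, $\psi\in C^{1,\alpha}$ and $|\nabla u|,|\nabla\psi|\le1$.

Let $\gamma=\{u=\psi\}$. Then $0\in\gamma$, and $\nabla u=\nabla\psi$ on $\gamma$. We may vary $u$ downwards everywhere, and in both directions off $\gamma$. So (1) gives, in the weak sense,
$$-\operatorname{div}A(\nabla u)\le h\ \text{ in }B_R,\qquad\text{with equality in }B_R\setminus\gamma. \tag{7}$$
Let $K>0$ be an $\alpha$-Hölder constant for $\nabla\psi$. Below, $C$ depends only on $d$, $K$ and $h$.

*Step 1: growth at contact points.* Let $z\in\gamma$ with $B_{4r}(z)\subset B_R$, and let $\ell_z$ be the affine function tangent to $\psi$ at $z$. Put $\delta=K(4r)^{1+\alpha}$, so that $|\psi-\ell_z|\le\delta$ in $B_{4r}(z)$. In this ball the function $w=\ell_z+\delta-u$ satisfies
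$$w\ge0,\qquad w(z)=\delta,\qquad w\le2\delta\ \text{ on }\gamma.$$

The matrix $a=\int_0^1DA(\nabla u+t\nabla w)\,dt$ is uniformly elliptic, and $a\nabla w=A(\nabla\ell_z)-A(\nabla u)$. By (7), $\operatorname{div}(a\nabla w)\le h$, with equality in $\{w>2\delta\}$.

The function $v=(w-3\delta)^+$ therefore satisfies $\operatorname{div}(a\nabla v)\ge0$ in $B_{4r}(z)$. Indeed, it is the positive part of a subsolution in the open set $\{w>2\delta\}$, and it vanishes in the open set $\{w<3\delta\}$. Since $0\le v\le w$, the two parts of (R2) give $\sup_{B_r(z)}v\le C(\delta+hr^2)$. Hence
$$|u-\ell_z|\le Cr^{1+\alpha}\quad\text{in }B_r(z). \tag{8}$$

*Step 2: the Hölder estimate.* Let $y\in B_{R/10}\setminus\gamma$, and write $\rho(y)=\operatorname{dist}(y,\gamma)=|y-z|$ with $z\in\gamma$. Since $\rho(y)\le|y|$, we can apply (8) with $r=2\rho(y)$. Then (R3) in $B_{\rho(y)}(y)$, together with $|\nabla\ell_z-\nabla\psi(y)|\le K\rho(y)^\alpha$, gives
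$$|\nabla u(y)-\nabla\psi(y)|\le C\rho(y)^\alpha,\qquad |D^2u(y)|\le C\rho(y)^{\alpha-1}. \tag{9}$$
The first inequality also holds on $\gamma$.

Now take $y,y'\in B_{R/10}$ with $t=|y-y'|>0$. If $\rho(y)\ge2t$, then $\rho\ge t$ on the segment $[y,y']$, and we integrate the second inequality of (9) along it. Otherwise $\rho(y),\rho(y')\le3t$, and we use the first inequality and the Hölder continuity of $\nabla\psi$. In both cases $|\nabla u(y)-\nabla u(y')|\le Ct^\alpha$. ∎

## 4. Sharpness in every dimension

We build a domain whose boundary, outside a small set, consists of pieces of spheres that are too curved to be touched. The idea of putting a Cantor staircase into the slope of the boundary comes from [CC]. We need the following form of the usual comparison principle for mean curvature.

**Lemma 4.** *Suppose that in an open neighbourhood $U$ of $z\in\partial\Omega$ the set $\Omega$ coincides with a ball $B$ of radius $\rho$, where $h\rho<d-1$. Then $z\notin\Gamma$.*

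*Proof.* Choose the origin in $B$, on the diameter through $z$ and slightly beyond the centre, so that $h|z|<d-1$. Then $z$ is the unique point of $\overline B$ farthest from the origin. So for some $0<b<|z|$ the compact cap $Q=\overline B\setminus B_b(0)$ lies in $U$.

Let $\eta$ be a smooth nondecreasing function that vanishes exactly on $(-\infty,b]$. Let $\chi\in C_c^\infty(U)$ be nonnegative and equal to $1$ near $Q$. Set
$$X=-\chi(x)\,\eta(|x|)\,x.$$
For small $t>0$, the map $\mathrm{id}+tX$ fixes the complement of $U$, and sends $U$ into $U$ and $B$ into $B$. Thus $X$ is admissible, and $L(X)\ge0$.

The field $X$ vanishes near each point of $\overline\Omega\setminus Q$. On $\partial^*E\cap Q$,
$$\operatorname{div}^\top X-hX\cdot\nu=-(d-1)\eta-\eta'\,\frac{|x^\top|^2}{|x|}+h\eta\,x\cdot\nu\ \le\ -(d-1-h|z|)\,\eta .$$
It follows that $\int_{\partial^*E\cap Q}\eta(|x|)\,d\mathcal H^{d-1}=0$. So $E$ has zero perimeter in the neighbourhood $U\cap\{|x|>b\}$ of $z$, and $z\notin\partial E$. ∎

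**Proof of Theorem 2.** By Theorem 1, only finiteness of the measure needs proof. For $\alpha=1$, any ball will do.

For $0<\alpha<1$, let $T_0\subset[0,1]$ be the self-similar Cantor set with two pieces of ratio $2^{-1/\alpha}$, and let $\sigma_0$ be its natural probability measure. For $r\le1$, the set $T_0$ is covered by $O(r^{-\alpha})$ intervals of length $r$, and every interval of length $r$ has $\sigma_0$-measure $O(r^\alpha)$. For part (b), put $\alpha=0$ and $T_0=\{0\}$, and let $\sigma_0$ be the Dirac mass at $0$.

*The domain.* Let $T=\bigcup_{k\ge1}(k+T_0)$, and let $\sigma$ be the sum of the corresponding translates of $\sigma_0$. Then $t-2\le\sigma([0,t])\le t$ for $t\ge0$. Define
$$g(t)=3t-2\sigma([0,t]),\qquad f(t)=\int_0^tg,\qquad G(x)=\sum_{i=1}^df(|x_i|).$$
We have $t\le g(t)\le t+4$, so $f$ is an increasing bijection of $[0,\infty)$. With $m=4\sqrt d$, we also get
$$|x|^2\le2G(x)\le(|x|+m)^2 .$$
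Choose $R>5m$ with $R^2/2\notin f(T)$, and set
$$\Omega=\{x\in\mathbb R^d: G(x)<R^2/2\}.$$
This open set is star-shaped, and $B_{R-m}\subset\Omega\subset B_R$. In particular, $h\le d/(R-m)$.

*Its regularity.* If $z\in\partial\Omega$ and $z_j\ne0$, then near $z$ the set $\Omega$ is given by
$$|x_j|<f^{-1}\Big(R^2/2-\sum_{i\ne j}f(|x_i|)\Big). \tag{10}$$
Note that $g(t)=3t$ near $0$ and that $g(t)\ge t$. In case (a), $g$ is locally $\alpha$-Hölder. So $t\mapsto f(|t|)$ is locally $C^{1,\alpha}$ on $\mathbb R$, and $f^{-1}$ is locally $C^{1,\alpha}$ on $(0,\infty)$. In case (b) both functions are locally Lipschitz. Thus $\partial\Omega$ has the required regularity.

*The exceptional set.* Consider the compact sets $Z_i=\{x\in\partial\Omega:|x_i|\in T\}$. If $z\in Z_i$, then $f(|z_i|)\ne R^2/2$, so $z_j\ne0$ for some $j\ne i$. By (10), near $z$ the set $Z_i$ is a Lipschitz image of a bounded subset of $T\times\mathbb R^{d-2}$. Such a subset is covered by $O(r^{-(d-2+\alpha)})$ cubes of side $r$. Hence $Z=\bigcup_iZ_i$ satisfies $\mathcal H^{d-2+\alpha}(Z)<\infty$.

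*There is no contact outside $Z$.* Near a point $z\in\partial\Omega\setminus Z$ we have $D^2G=3I$, that is, $G(x)=\frac32|x-q|^2+\text{const}$ for some $q$. So near $z$ the set $\Omega$ coincides with a ball of radius
$$\rho=\frac{|\nabla G(z)|}{3}\le\frac{|z|+m}{3}\le\frac{R+m}3 .$$
Since $R>5m$,
$$h\rho\le\frac d3\cdot\frac{R+m}{R-m}<\frac d2\le d-1 .$$
Lemma 4 now gives $\Gamma\subset Z$ for every Cheeger set of $\Omega$. ∎

## 5. Convex domains

Caroccia and Ciani also show that $\mathcal H^{d-1}(\Gamma)>0$ when $\Omega$ is convex [CC, Corollary 3.1]. This too follows from dilation, without regularity theory. See [F] for related quantitative estimates.

**Proposition 5.** *If $\Omega$ is convex, then $\mathcal H^{d-1}(\Gamma)\ge|E|/\operatorname{diam}\Omega$.*

*Proof.* Assume $0\in\Omega$. For $0<\lambda<1$, let $F=E\cap\lambda\Omega$. Intersecting with a convex set does not increase perimeter [Ma, Ch. 15]. So (1), applied to $\lambda^{-1}F\subset\Omega$, gives
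$$h|F|\le\lambda P(F)\le\lambda P(E)=\lambda h|E|.$$
Let $S$ be the support of $\mathbf 1_E\,dx$, as in §2. In the coordinates $x=ty$ with $y\in\partial\Omega$, we have $dx=t^{d-1}(y\cdot N)\,dt\,d\mathcal H^{d-1}(y)$. Therefore
$$|E|\le\frac{|E\setminus\lambda\Omega|}{1-\lambda}\le\operatorname{diam}\Omega\int_{\partial\Omega}\Big(\frac1{1-\lambda}\int_\lambda^1\mathbf 1_S(ty)\,dt\Big)\,d\mathcal H^{d-1}(y).$$
The inner average is at most $1$. Since $S$ is closed, it tends to $0$ as $\lambda\to1$ unless $y\in S\cap\partial\Omega=\Gamma$. Dominated convergence on $\partial\Omega\setminus\Gamma$ gives the claim. ∎
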